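\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Cons}[Th]{Construction}
\newtheorem{Prob}[Th]{Problem}

\newcommand{\Pm}{\operatorname{pm}}

\begin{document}

\title{Counting matchings in regular graphs by cutting edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ab\'ert, Csikv\'ari, Frenkel and Kun found the exponential growth rate of the number of matchings in $d$--regular graphs with few short cycles. They also bounded the growth rate of the number of perfect matchings, and showed that the bound is attained when the graphs are bipartite.

We give a short, self-contained proof of their theorem. The edges are deleted one at a time, and each deletion is compensated by adding weight to the two endpoints. One formula describes the effect of such a step. With one choice of weights it gives the limit. With another it gives Schrijver's lower bound for perfect matchings, which the original proof quotes.
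\end{abstract}

\maketitle

\section{Introduction}

This paper gives an elementary derivation of the asymptotic number of matchings and perfect matchings in regular graphs that locally resemble a tree.

Graphs are finite and loopless. Parallel edges are allowed, and two of them form a cycle of length $2$. A graph $G$ has $v(G)$ vertices, $\mathbb M(G)$ matchings and $\Pm(G)$ perfect matchings. We fix $d\ge2$, the case $d=1$ being trivial. A sequence $(G_n)$ of $d$--regular graphs has \emph{essentially large girth} if, for each $k$, the graph $G_n$ contains only $o(v(G_n))$ cycles of length $k$.

\subsection{Matching entropy of regular graphs}

Our goal is the main theorem of M.~Ab\'ert, P.~Csikv\'ari, P.~E.~Frenkel and G.~Kun \cite[Theorem 1.5]{ACFK}.

\begin{Th}[Ab\'ert--Csikv\'ari--Frenkel--Kun]\label{main}
Suppose that the $d$--regular graphs $G_n$ form a sequence of essentially large girth.
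\begin{itemize}
\item[(a)] With $\xi=2/(1+\sqrt{4d-3})$,
\[
\lim_{n\to\infty}\frac{\ln\mathbb M(G_n)}{v(G_n)}=\frac12\ln S_d,
\qquad\text{where}\quad
S_d=\frac1{\xi^2}\left(\frac{d-1}{d-\xi}\right)^{d-2}.
\]
\item[(b)] Perfect matchings satisfy
\[
\limsup_{n\to\infty}\frac{\ln\Pm(G_n)}{v(G_n)}\le\frac12\ln\frac{(d-1)^{d-1}}{d^{d-2}}.
\]
\item[(c)] When every $G_n$ is bipartite, the sequence in \textup{(b)} converges to the right-hand side.
\end{itemize}
\end{Th}

Both counts are values of the polynomial
\[
Z(G,x)=\sum_{M}x^{v(G)-2|M|},
\]
where $M$ ranges over the matchings of $G$: we have $\mathbb M(G)=Z(G,1)$ and $\Pm(G)=Z(G,0)$. For $x\ge0$, let $\xi=\xi(x)=2/(x+\sqrt{x^2+4d-4})$ be the positive solution of
\begin{equation}\label{xi}
\frac1\xi=x+(d-1)\xi,
\end{equation}
and put
\[
\varphi(x)=\frac{x+d\xi}{(1+\xi^2)^{d/2}}.
\]
Theorem~\ref{main} follows from the next statement by taking $x=1$ and $x\to0$.

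\begin{Th}\label{weighted}
Fix $x>0$.
\begin{itemize}
\item[(a)] Every $d$--regular bipartite graph $G$ satisfies $Z(G,x)\ge\varphi(x)^{v(G)}$.
\item[(b)] For every sequence $(G_n)$ of $d$--regular graphs of essentially large girth,
\[
\frac{\ln Z(G_n,x)}{v(G_n)}\to\ln\varphi(x).
\]
\end{itemize}
\end{Th}

This statement is also known, and our contribution is the proof. We cut the edges one by one until only weighted isolated vertices remain. Each vertex then accounts for a factor $x+d\xi$, and each cut for a factor $1+\xi^2$. The only result quoted in the proofs of Theorems~\ref{main} and~\ref{weighted} is the weighted inequality of arithmetic and geometric means.

\subsection{Earlier work on graphs with large girth}

The proof in \cite{ACFK} uses the theorem of O.~J.~Heilmann and E.~H.~Lieb \cite{HL} on the roots of the matching polynomial, weak convergence of the distribution of these roots, and integrals against the Kesten--McKay density.

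A shorter route to Theorem~\ref{weighted}(b) is the cavity method, by which L.~Zdeborov\'a and M.~M\'ezard \cite{ZM} predicted the limit. One shows that a recursion from \cite{HL} forgets its boundary values, as in M.~Bayati, D.~Gamarnik, D.~Katz, C.~Nair and P.~Tetali \cite{BGKNT}. This determines the limit of the logarithmic derivative of $Z$, which is then integrated; see C.~Bordenave, M.~Lelarge and J.~Salez \cite{BLS}. M.~Bayati and C.~Nair \cite{BN} instead telescope over edge deletions, assuming logarithmic girth.

Our Lemma~\ref{decay} is a version of this standard decay argument. Replacing an edge by the messages it carries is also a familiar device on trees; compare A.~Dembo and A.~Montanari \cite[Proposition 3.7]{DM}. Here it makes almost all factors of the telescoping product nearly equal, so nothing has to be integrated.

\subsection{Earlier work on the lower bound}

Letting $x\to0$ in Theorem~\ref{weighted}(a) gives the inequality of A.~Schrijver \cite{Sch}, found for $d=3$ by M.~Voorhoeve \cite{Vor}:
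\begin{equation}\label{schrijver}
\Pm(G)\ge\left(\frac{(d-1)^{d-1}}{d^{d-2}}\right)^{v(G)/2}
\end{equation}
for $d$--regular bipartite $G$. This is the hard part of Theorem~\ref{main}(c), and it is quoted in \cite{ACFK}. L.~Gurvits \cite{Gur} reproved it with stable polynomials, and later extended it to matchings of all sizes \cite{Gur2}. P.~Csikv\'ari \cite{Csi} gave a proof that compares $G$ with its $2$-lifts, constructs a tower of lifts converging to the tree, and then applies the limit theorem; see also M.~Lelarge \cite{Lel}. Theorem~\ref{weighted}(a) is \cite[Theorem 1.6]{Csi} with $p=d\xi/(x+d\xi)$.

The arguments closest to ours are those of N.~Anari and S.~Oveis Gharan \cite{AO} and of D.~Straszak and N.~K.~Vishnoi \cite{SV}, developed further by M.~Chertkov, V.~Chernyak and Y.~Maximov \cite{CCM}. The plan of treating one edge at a time by a positive correlation inequality comes from these works. There the correlation inequality is deduced from the theory of stable polynomials, and the bound is expressed through an optimization problem. Here the correlation inequality follows directly from the recursion that the limit theorem needs anyway, and one explicit substitution replaces the optimization. We have not seen this substitution elsewhere, nor the derivation of both halves of Theorem~\ref{weighted} from one formula. As a result, the proof of Theorem~\ref{main} needs no roots of polynomials, no lifts and no integrals.

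\subsection{Structure of the paper}

Section~\ref{cutting} defines the cutting operation. The two parts of Theorem~\ref{weighted} are proved, independently of each other, in Sections~\ref{bipartite} and~\ref{girth}. Section~\ref{entropy} deduces Theorem~\ref{main}. It also recovers the mean and variance of the size of a random matching, which appear in the expanded form \cite[Theorem 4.5]{ACFK} of that theorem. Section~\ref{open} raises a question.

\section{Vertex weights and cutting an edge}\label{cutting}

\begin{Def}
A \emph{weighted graph} is a graph $H$ with a weight $x_u>0$ at each vertex $u$. Subgraphs inherit the weights. Set
\[
Z(H)=\sum_{M}\ \prod_{u\text{ not covered by }M}x_u,
\qquad
r(H,u)=\frac{Z(H-u)}{Z(H)},
\]
where $M$ ranges over the matchings of $H$. The graph without vertices has $Z=1$.
\end{Def}

The empty matching shows that $Z(H)>0$. If all weights equal $x$, then $Z(H)=Z(H,x)$.

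\begin{Cons}
Let $e=uw$ be an edge of $H$ and let $s,t>0$. To \emph{cut $e$ with parameters $(s,t)$}, delete $e$, add $s$ to the weight of $u$, and add $t$ to the weight of $w$.
\end{Cons}

\begin{Prop}\label{basic}
Let $H$ be a weighted graph.
\begin{itemize}
\item[(a)] For every vertex $u$,
\begin{equation}\label{rec}
\frac1{r(H,u)}=x_u+\sum_{uy\in E(H)}r(H-u,y).
\end{equation}
\item[(b)] Let $H'$ arise from $H$ by cutting $e=uw$ with parameters $(s,t)$. Write $K=H-e$ and
\[
a=r(K,u),\qquad b=r(K,w),\qquad c=r(K-u,w).
\]
Then
\begin{equation}\label{cut}
\frac{Z(H')}{Z(H)}=\frac{1+sa+tb+st\,ac}{1+ac}.
\end{equation}
\end{itemize}
\end{Prop}

Note that $K$ carries the weights of $H$, so $a,b,c$ do not depend on $s$ and $t$.

\begin{proof}
(a) A matching either leaves $u$ uncovered or contains exactly one edge $uy$. Hence $Z(H)=x_uZ(H-u)+\sum_{uy}Z(H-u-y)$. Divide by $Z(H-u)$.

(b) Sorting the matchings of $H$ by whether they contain $e$ gives
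\[
Z(H)=Z(K)+Z(K-u-w).
\]
Expanding the factors $x_u+s$ and $x_w+t$ in the definition of $Z(H')$ gives
\[
Z(H')=Z(K)+sZ(K-u)+tZ(K-w)+stZ(K-u-w).
\]
Divide both equations by $Z(K)$, noting that $Z(K-u-w)/Z(K)=ac$.
\end{proof}

\section{Matchings in bipartite graphs}\label{bipartite}

Bipartiteness is used only to ensure that $b\le c$ in \eqref{cut}. This correlation inequality is classical. It follows from an identity in \cite{HL}, and was applied to vertex-transitive graphs in \cite{Csi2}. We prove it directly.

\begin{Lemma}\label{sign}
Let $u\ne w$ be vertices of a weighted bipartite graph $H$ with a fixed bipartition. Then $r(H-u,w)\ge r(H,w)$ if $u$ and $w$ lie in different classes, and $r(H-u,w)\le r(H,w)$ if they lie in the same class.
\end{Lemma}

\begin{proof}
We use induction on $v(H)$, the claim being vacuous for $v(H)\le1$. By \eqref{rec},
\begin{align*}
\frac1{r(H,w)}&=x_w+\sum_{wy\in E(H)}r(H-w,y),\\
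\frac1{r(H-u,w)}&=x_w+\sum_{wy\in E(H),\ y\ne u}r(H-w-u,y).
\end{align*}
Compare the sums term by term, using the induction hypothesis for $H-w$. If $u$ and $w$ lie in different classes, then every $y$ lies in the class of $u$. Each term of the second sum is then at most the corresponding term of the first, and any further terms of the first are positive. If $u$ and $w$ lie in the same class, then every $y$ lies in the other class. The sums then have the same range, and each term of the second is at least the corresponding term of the first.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{weighted}(a)]
Give every vertex of $G$ weight $x$, and cut the edges one after another. At each step compute $a,b,c$ for the current graph $H$ and choose
\[
s=c,\qquad t=\xi^2/c.
\]
Lemma~\ref{sign}, applied to $K$, gives $b\le c$. So $tb\le\xi^2$, and \eqref{cut} yields
\[
\frac{Z(H')}{Z(H)}\le\frac{1+ac+\xi^2+\xi^2ac}{1+ac}=1+\xi^2.
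\]
Let $s_{u,e}$ be the weight that the vertex $u$ receives when the edge $e\ni u$ is cut. After $dv(G)/2$ steps no edge is left, and $Z$ is the product of the weights. Therefore
\begin{equation}\label{product}
(1+\xi^2)^{dv(G)/2}Z(G,x)\ge\prod_u\Bigl(x+\sum_{e\ni u}s_{u,e}\Bigr).
\end{equation}
Apply the inequality of arithmetic and geometric means to the number $1$, with weight $x$, and the $d$ numbers $s_{u,e}/\xi$, each with weight $\xi$:
\[
x+\sum_{e\ni u}s_{u,e}\ge(x+d\xi)\prod_{e\ni u}\left(\frac{s_{u,e}}{\xi}\right)^{\xi/(x+d\xi)}.
\]
Multiply over all $u$. The two factors belonging to an edge $e=uw$ cancel, because $s_{u,e}s_{w,e}=\xi^2$. Thus the right-hand side of \eqref{product} is at least $(x+d\xi)^{v(G)}$, as required.
\end{proof}

\section{Graphs with few short cycles}\label{girth}

This time we cut with $s=t=\xi$, and show that $a,b,c$ are close to $\xi$ at almost every step. Fix $x>0$ and set
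\[
f(z)=\frac1{x+(d-1)z},\qquad I_0=[0,1/x],\qquad I_{k+1}=f(I_k).
\]
Since $f(I_0)\subseteq I_0$ and $f(\xi)=\xi\in I_0$, the $I_k$ are nested closed intervals containing $\xi$. They shrink to the point $\xi$. Indeed, let $[\alpha,\beta]$ be their intersection. As $f$ is continuous and decreasing, $\alpha=f(\beta)$ and $\beta=f(\alpha)$. This says that
\[
x\alpha+(d-1)\alpha\beta=1=x\beta+(d-1)\alpha\beta,
\]
so $\alpha=\beta$.

\begin{Def}
The \emph{load} of a vertex $u$ of a weighted graph $H$ is $x_u+\xi\deg_H(u)$. The \emph{$k$-ball} of $u$ is the subgraph induced by the vertices at distance at most $k$ from $u$. We call $u$ \emph{$k$-good in $H$} if its $k$-ball is a tree, $u$ has load $x+(d-1)\xi$, and every other vertex of the ball has load $x+d\xi$. All loads here are computed in $H$.
\end{Def}

\begin{Lemma}\label{decay}
Suppose that all weights of $H$ are at least $x$. Then $r(H,u)\in I_0$ for every vertex $u$, and $r(H,u)\in I_k$ if $u$ is $k$-good.
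\end{Lemma}

\begin{proof}
The first claim is immediate from \eqref{rec}, and it starts an induction on $k$. Let $u$ be $k$-good with $k\ge1$, and let $j$ be its degree. Then $x_u=x+(d-1-j)\xi$, and $j\le d-1$ because $x_u\ge x$.

The $(k-1)$-ball in $H-u$ of a neighbor $y$ of $u$ is one branch of the tree around $u$. Deleting $u$ lowers the load of $y$ by $\xi$ and changes no other load in this branch. So $y$ is $(k-1)$-good in $H-u$. By \eqref{rec} and induction,
\[
\frac1{r(H,u)}=x+(d-1-j)\xi+\sum_{uy\in E(H)}r(H-u,y)=x+(d-1)z,
\]
where $z$ is an average of $d-1$ points of $I_{k-1}$. Hence $r(H,u)=f(z)\in I_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{weighted}(b)]
Give every vertex of $G_n$ weight $x$, and cut the edges one after another with parameters $(\xi,\xi)$. All weights stay at least $x$, and all loads stay equal to $x+d\xi$. In particular, the final edgeless graph has $Z=(x+d\xi)^{v(G_n)}$. Let $a_e,b_e,c_e$ be the values of $a,b,c$ when $e$ is cut. Taking logarithms in \eqref{cut} and summing over the edges, we obtain
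\begin{equation}\label{error}
v(G_n)\ln\varphi(x)-\ln Z(G_n,x)=\sum_{e\in E(G_n)}\delta(a_e,b_e,c_e),
\end{equation}
where
\[
\delta(a,b,c)=\ln\frac{1+\xi a+\xi b+\xi^2ac}{(1+\xi^2)(1+ac)}.
\]
The function $\delta$ is continuous on $I_0^3$ and vanishes at $(\xi,\xi,\xi)$. So $\varepsilon_k=\max_{I_k^3}|\delta|$ is finite and tends to $0$ as $k\to\infty$.

Fix $k$. Suppose that we are about to cut $e=uw$ in the current graph $H$, and that the $(k+1)$-ball of $u$ in $G_n$ is a tree. Then the $(k+1)$-ball of $u$ in $H$ is also a tree, and deleting $e$ splits it into two parts. One part contains the $k$-ball of $u$ in $K=H-e$. The other is the $k$-ball of $w$ in $K$, and it contains neither $u$ nor any neighbor of $u$ in $K$. Deleting $e$ lowers the loads of $u$ and $w$ by $\xi$ and changes no other load. Thus $u$ is $k$-good in $K$, and $w$ is $k$-good in both $K$ and $K-u$. By Lemma~\ref{decay}, the term of $e$ in \eqref{error} has absolute value at most $\varepsilon_k$.

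A $(k+1)$-ball that is not a tree contains a cycle of length at most $2k+3$. There are $o(v(G_n))$ such cycles in $G_n$, and each lies in a bounded number of $(k+1)$-balls. So the previous paragraph covers all but $o(v(G_n))$ edges. Each remaining term has absolute value at most $\varepsilon_0$. Consequently,
\[
\limsup_{n\to\infty}\left|\frac{\ln Z(G_n,x)}{v(G_n)}-\ln\varphi(x)\right|\le\frac d2\,\varepsilon_k.
\]
Now let $k\to\infty$.
\end{proof}

\section{Matching entropy and perfect matching entropy}\label{entropy}

It remains to evaluate $\varphi$ at $0$ and $1$.

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{xi} we have $x+d\xi=(1+\xi^2)/\xi$, so
\[
\varphi(x)^2=\xi^{-2}(1+\xi^2)^{2-d}.
\]

(a) At $x=1$, equation \eqref{xi} gives $1+\xi^2=(d-\xi)/(d-1)$. Hence $\varphi(1)^2=S_d$, and Theorem~\ref{weighted}(b) applies.

(b) At $x=0$ we have $\xi^2=1/(d-1)$, so $\varphi(0)^2=(d-1)^{d-1}/d^{d-2}$. Since $\Pm(G_n)\le Z(G_n,x)$, Theorem~\ref{weighted}(b) bounds the upper limit by $\ln\varphi(x)$ for every $x>0$. Let $x\to0$ and use the continuity of $\varphi$.

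(c) For a fixed $d$--regular bipartite graph $G$, letting $x\to0$ in Theorem~\ref{weighted}(a) gives $\Pm(G)\ge\varphi(0)^{v(G)}$, which is \eqref{schrijver}. Apply this to each $G_n$ and combine it with (b).
\end{proof}

We turn to the two further limits in \cite[Theorem 4.5]{ACFK}. For these we use Vitali's theorem: if a locally bounded sequence of holomorphic functions on a domain converges on a set with an accumulation point in the domain, then it converges locally uniformly, together with all derivatives.

\begin{Prop}
Let $(G_n)$ and $\xi=\xi(1)$ be as in Theorem~\ref{main}, and let $\gamma_n$ be the size of a uniformly random matching of $G_n$. Then
\[
\frac{\mathbb E\gamma_n}{v(G_n)}\to\frac d2\cdot\frac{1-\xi}{d-\xi}
\]
and
\[
\frac{\operatorname{Var}\gamma_n}{v(G_n)}\to
\frac{d(d-1)^2}{d(d-2)(4d-3)+(2d^3-d^2-2d+2)\sqrt{4d-3}}.
\]
\end{Prop}

\begin{proof}
Following \cite{HL}, give all vertices the same complex weight $x$ with $\Re x>0$. Then $Z(H,x)\ne0$ and $\Re(1/r(H,u))\ge\Re x$ for all $H$ and $u$, by induction on $v(H)$. Indeed, $Z(H,x)/Z(H-u,x)$ equals the right-hand side of \eqref{rec}, where every term $r(H-u,y)$ has positive real part.

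Thus $F_n(x)=\ln Z(G_n,x)/v(G_n)$ extends holomorphically to the right half-plane. From $Z'(G_n,x)=\sum_uZ(G_n-u,x)$ we get $|F_n'(x)|\le1/\Re x$. Since $F_n\to\ln\varphi$ on the positive real axis, the $F_n$ are locally bounded. By Vitali's theorem, their derivatives converge on that axis to those of $\ln\varphi$.

The number $v(G_n)-2\gamma_n$ of uncovered vertices has mean $v(G_n)F_n'(1)$ and variance $v(G_n)(F_n'(1)+F_n''(1))$. With $q(x)=x(\ln\varphi)'(x)$, the two limits are therefore $(1-q(1))/2$ and $q'(1)/4$.

The partial derivative of $\ln(x+d\xi)-\frac d2\ln(1+\xi^2)$ with respect to $\xi$ vanishes by \eqref{xi}. Also $\xi'=-\xi/R$, where $R=\sqrt{x^2+4d-4}$. Hence
\[
q(x)=\frac{x}{x+d\xi},\qquad q'(x)=\frac{2d}{R(x+d\xi)^2}.
\]
At $x=1$ we have $R^2=4d-3$ and
\[
\frac{\xi}{1+d\xi}=\frac{1-\xi}{d-\xi},\qquad 1+d\xi=\frac{d-2+dR}{2(d-1)}.
\]
Substituting these gives the stated values.
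\end{proof}

\section{An open problem}\label{open}

A recent theorem of D.~Dong and V.~Jain \cite{DJ}, proved by an entropy argument, implies that a $d$--regular bipartite graph of girth $g\ge4$ satisfies $\Pm(G)\le2^{v(G)/g}\varphi(0)^{v(G)}$. Section~\ref{girth} does not give this error term, because the intervals $I_k$ shrink more and more slowly as $x\to0$.

\begin{Prob}
Does some choice of the order and the parameters of the cuts prove this upper bound?
\end{Prob}

\end{document}
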